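\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{mathptmx}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\TPL}{\text{\rm TPL}}
\newcommand{\WI}{\text{\rm WI}}

\allowdisplaybreaks

\begin{document}

\title[Random recursive trees in groups]{Random recursive trees in groups:\\ Strong limits without independence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We grow a recursive tree inside a Cayley graph by repeatedly adding a uniformly chosen boundary edge, so that its
nodes form the Eden model. For every group of exponential growth with the rapid decay property, including products of
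free groups and cocompact lattices in $\mathrm{SL}_3(\bR)$, we prove that the trees converge almost surely and that
their size in continuous time is asymptotic to $We^{\lambda t}$, with no polynomial correction. Strong limit theorems
follow for all local functionals and for the weighted path length and Wiener index.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Let $G$ be an infinite group with a finite symmetric generating set, identified with its Cayley graph. Take the
identity $1$ as a root. At each step choose one of the edges leading out of the current node set, uniformly at random,
and add it together with its outer endpoint. With nodes numbered in order of arrival, this produces a sequence
$X_1,X_2,\ldots$ of recursive trees drawn in $G$. Their node sets form the Eden model~\cite{Eden}. If every outgoing
edge is used at rate~$1$, then the node set $A_t$ at time $t$ is the ball of first-passage percolation with exponential
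weights.

On the rooted binary tree the same rule gives random binary search trees and hence, by the rotation correspondence,
ordinary random recursive trees. These converge as trees: the share of the nodes that descend from any given node has
an almost sure limit~\cite{EGW1}. Gr\"ubel and Michailow~\cite{GM} gave a constructive proof and made the limit tree
the basis of a systematic treatment of functionals such as the path length and the Wiener index. Related limit theories
for other tree chains are developed in~\cite{EGW2,Zhang}. This work rests on independence or exchangeability, as do the
limit theorems for branching processes~\cite{Nerman}. It is natural to ask how much of it survives when the branches
compete for the same vertices, so that there is neither a distributional recursion nor an explicit martingale.

For $G=\bZ^d$ the volume of $A_t$ is given to first order by the shape theorem; see~\cite{Rich,ADH}. On graphs of
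exponential growth a bounded change of the radius already affects the first order. In this setting there are results
on geodesics in hyperbolic groups~\cite{BT,BM1,BM2}, on passage times in the product of a tree and a line~\cite{BMa},
and lower bounds for the number of occurrences of local patterns~\cite{HMQW}. Closest to the present paper is the work
of Swart~\cite{Swart}, who studied contact processes on general groups from the viewpoint of a typical infected site
and obtained `eigenmeasures' as subsequential limits. For subcritical processes these are unique~\cite{SS}. The Eden
model is the opposite extreme, a contact process without recoveries.

We assume throughout that $G$ has exponential growth and the \emph{rapid decay property}: there is an $a<\infty$ such
that, for all $\ell\ge2$,
\begin{equation}\tag{RD}\label{eq:RD}
  \|f*g\|_2\,\le\,\ell^{\,a}\,\|f\|_2\,\|g\|_2\quad\text{if $f$ vanishes outside the ball of radius $\ell$.}
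\end{equation}
Neither assumption depends on the generating set. Property~\eqref{eq:RD} holds for hyperbolic groups, groups of
polynomial growth, right-angled Artin groups, Coxeter groups, mapping class groups, and cocompact lattices in
$\mathrm{SL}_3(\bR)$ and $\mathrm{SL}_3(\mathbb{Q}_p)$. It passes to direct products and to finitely generated
subgroups. See~\cite{Chatterji} for these results and their history. In particular, we assume no form of negative
curvature.

Our first aim is to prove that there are a constant $\lambda>0$ and a random variable $W$ with values in $(0,\infty)$
such that, almost surely,
\begin{equation*}
  e^{-\lambda t}\,\#A_t\to W\qquad\text{and}\qquad \frac1n\,\#X_n(v)\to X_\infty(v)\ \text{ for all } v\in G,
\end{equation*}
where $X_n(v)$ is the subtree rooted at $v$ (Theorems~\ref{thm:volume} and~\ref{thm:tree}). The first statement has no
counterpart for the word metric: in the product of two free groups of rank two, with the usual generators, the ball of
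radius $r$ has size of order $r3^r$. Randomness removes the polynomial factor. The reason, and the main step of the
proof, is that two independent clusters share only an exponentially small fraction of their nodes
(Theorem~\ref{thm:gap}). Our second aim is to deduce strong limit theorems for functionals of the trees.

Section~\ref{sec:limit} contains the convergence theorems. Section~\ref{sec:func} treats functionals and ends with the
questions that we leave open.

\section{The limit tree}\label{sec:limit}
We first construct the trees from edge weights and prove the overlap bound. This bound implies that distant parts of a
cluster rarely compete, and that nearby nodes have a recent common ancestor. From these two facts we obtain a unique
limit for the cluster as seen from a typical node. That limit provides the martingale which drives the convergence of
the volume and of the trees.

\subsection{From recursive trees to passage times}\label{subsec:fpp}
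Let $D$ be the degree of the Cayley graph, $d$ its graph distance, and $\Lambda_r$ the ball of radius $r$ about $1$.
Give the edges independent exponential weights with mean~$1$. The passage time $T(x,y)$ is the least weight of a path
from $x$ to $y$. Almost surely it is attained by a unique path, the \emph{geodesic}. For $Z\subset G$ put
\begin{equation*}
  T(Z,y):=\inf_{z\in Z}T(z,y),\qquad Z_t:=\{y\in G:\,T(Z,y)\le t\}.
\end{equation*}
A \emph{seed} is a finite non-empty set $Z$. Joining each $y\in Z_t\setminus Z$ to its predecessor on the geodesic
from $Z$ gives a forest $\tau^Z_t$. As the weights are memoryless, this is a Markov chain in which each edge leaving
the current node set is added at rate~$1$. For $Z=\{1\}$ we have $Z_t=A_t$, and the successive states are
$X_1,X_2,\ldots$

Let
\begin{equation*}
  p_t(x,y):=P\bigl(T(x,y)\le t\bigr),\qquad p_t(x):=p_t(1,x),\qquad m(t):=E\#A_t=\sum_{x\in G}p_t(x).
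\end{equation*}
Then $m(t)\le e^{Dt}$ and $E\#Z_t\le m(t)\,\#Z$. By the Markov property $m$ is submultiplicative. Hence
\begin{equation}\label{eq:fekete}
  \lambda:=\lim_{t\to\infty}\frac1t\log m(t)\ \text{ exists, and }\ m(t)\ge e^{\lambda t}\ \text{ for all }t\ge0.
\end{equation}
Markov's inequality gives $p_t\ge1/2$ on $\Lambda_{t/2}$, so exponential growth implies $\lambda>0$.

We use two standard correlation inequalities; see~\cite{BK,ADH}. By the Harris inequality, decreasing functions of the
weights are non-negatively correlated. By the BK inequality, the probability that there are edge-disjoint paths from
$x_i$ to $y_i$ of weight at most $t_i$, $i=1,\ldots,k$, is at most $\prod_i p_{t_i}(x_i,y_i)$.

For a function $f$ on $G$ we write $\|f\|$ for the operator norm of the kernel $f(x^{-1}y)$ on $\ell^2(G)$. Thus
$\|f\|_2\le\|f\|\le\|f\|_1$, and~\eqref{eq:RD} says that $\|f\|\le\ell^a\|f\|_2$ if $f$ is supported in $\Lambda_\ell$.
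The letters $c,C$ denote positive constants that may change from line to line. They never depend on the seed or on
time parameters.

\subsection{The overlap of two clusters}\label{subsec:gap}
The expected number of nodes common to two independent copies of $A_t$ is $\|p_t\|_2^2$. Trivially, this is at most
$m(t)$. To improve the exponential rate we need a preliminary polynomial bound for the transforms
$f_s(x):=Ee^{-sT(1,x)}$.

\begin{lemma}\label{lem:poly}
For all $\ell\ge2$, $\;\sum_{x\in\Lambda_\ell}f_\lambda(x)\le\ell^{2a}$.
\end{lemma}

\begin{proof}
Let $s>\lambda$, so that $\phi:=f_s^{1/2}$ is in $\ell^2(G)$, and let $\phi_\ell$ be its restriction to
$\Lambda_\ell$. The triangle inequality for $T$ and the Harris inequality give $\phi(x)\phi(y)\le\phi(xy)$. Therefore
\begin{equation*}
  \|\phi_\ell\|_2^2\,\|\phi\|_2^2\ \le\ \sum_{x,y}\phi_\ell(x)\phi(y)\phi(xy)
     \ =\ \langle\phi_\ell*\phi,\phi\rangle\ \le\ \ell^a\|\phi_\ell\|_2\,\|\phi\|_2^2 .
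\end{equation*}
Thus $\|\phi_\ell\|_2\le\ell^a$, and we let $s\downarrow\lambda$.
\end{proof}

\begin{theorem}\label{thm:gap}
There is an $\eta\in(0,\lambda)$ such that $\|p_t\|^2\le Ce^{(\lambda-\eta)t}$ for all $t\ge0$.
\end{theorem}

The idea is that, if this failed, the route of a typical geodesic would determine the time spent on any $\ell$
consecutive edges up to an error $O(\log\ell)$. We show that such precision is incompatible with the freedom to vary
one weight at a time.

\begin{proof}
Put $\theta:=\lambda/2$ and
\begin{equation*}
  q_N(x):=E\bigl[e^{-\theta T(1,x)};\ \text{the geodesic from $1$ to $x$ has $N$ edges}\bigr].
\end{equation*}
It is enough to show that $\limsup_N\|q_N\|_2^{1/N}<1$. Indeed, $q_N$ is supported in $\Lambda_N$, so~\eqref{eq:RD}
then gives $\|q_N\|\le Ce^{-cN}$, and the theorem follows on choosing $\varepsilon$ small in the pointwise bound
\begin{equation*}
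  p_t\ \le\ 1_{\Lambda_{\varepsilon t}}+e^{\theta t}\sum_{N>\varepsilon t}q_N .
\end{equation*}

Suppose, then, that $\|q_N\|_2\ge e^{-o(N)}$ along some sequence, to which $N$ is now restricted. Define a probability
measure on pairs consisting of a vertex $x$ and a weight configuration $\omega$ by
\begin{equation*}
  Q(x,d\omega):=\frac{q_N(x)}{\|q_N\|_2^2}\;e^{-\theta T(1,x)}\,
        1\{\text{the geodesic from $1$ to $x$ has $N$ edges}\}\;P(d\omega).
\end{equation*}
Let $\gamma=(\gamma_0,\ldots,\gamma_N)$ be this geodesic and let $\omega_1,\ldots,\omega_N$ be its weights.

\smallbreak
\emph{Step 1: Single weights can be varied.} Fix $\gamma$ and all weights in the graph except $\omega_j$. The path
$\gamma$ remains the geodesic as long as $\omega_j$ is below some threshold $r_j\in(0,\infty]$. Hence the conditional
density of $\omega_j$ under $Q$ is proportional to $e^{-(1+\theta)\omega_j}$ on $(0,r_j)$. Put
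\begin{equation*}
  \chi_j:=\min\{\omega_j,\,r_j-\omega_j,\,1\},\qquad \xi_j:=(1+\theta)\chi_j-\partial_j\chi_j,
\end{equation*}
where $\partial_j$ is the derivative in $\omega_j$ with $\gamma$ and the other weights fixed. Then
$|\xi_j|\le2+\theta$. Integration by parts produces no boundary terms and gives
\begin{equation}\label{eq:ibp}
  E_Q[\xi_jV]=E_Q[\chi_j\,\partial_jV]
\end{equation}
for every bounded function $V$ of $(\gamma,\omega)$ that is Lipschitz in $\omega_j$.

The expected number of self-avoiding paths from $1$ with $N$ edges, at least half of which have weight below $\delta$,
is at most $(2D\sqrt\delta)^N$. Fix $\delta$ so that this is $2^{-N}$. Since $q_N\le1$, the $Q$-probability that
$\gamma$ is such a path is at most $2^{-N}\|q_N\|_2^{-2}$, which tends to $0$. If $\omega_j\ge\delta$ then
$r_j\ge\delta$, and on $\{r_j\ge\delta\}$ the conditional mean of $\chi_j$ is bounded away from $0$. So there is a
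$c_0>0$ such that, for large $N$,
\begin{equation}\label{eq:room}
  \frac1N\sum_{j=1}^NE_Q\chi_j\ \ge\ c_0 .
\end{equation}

\smallbreak
\emph{Step 2: Sums of weights are rigid.} Define $\rho(y)$ by $f_\lambda(y)=e^{-\lambda\rho(y)}$. For all $t$,
\begin{equation*}
  e^{-\theta t}\,e^{\theta|t-\rho(y)|}\ \le\ e^{-\theta\rho(y)}+e^{\theta\rho(y)-\lambda t}\ =:\ J(y,t).
\end{equation*}
The function $J(y,\cdot)$ is decreasing, and $EJ(y,T(1,y))=2f_\lambda(y)^{1/2}$.

Fix $\ell\ge2$ and cut $\gamma$ at all indices in a given residue class modulo $\ell$. This yields $k\le N/\ell+2$
edge-disjoint pieces, with increments $y_1,\ldots,y_k\in\Lambda_\ell$ and weights $t_1,\ldots,t_k$. Write each
$J(y_i,\cdot)$ as an integral of the indicators of its level sets, apply the BK inequality, and sum over the possible
increments. With $f:=2f_\lambda^{1/2}1_{\Lambda_\ell}$ we obtain
\begin{equation*}
  E_Q\exp\Bigl(\theta\sum_{i=1}^k|t_i-\rho(y_i)|\Bigr)\ \le\ \frac{\langle q_N,f^{*k}\rangle}{\|q_N\|_2^2}
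     \ \le\ \frac{(2\ell^{2a})^k}{\|q_N\|_2},
\end{equation*}
where the last step uses~\eqref{eq:RD} and Lemma~\ref{lem:poly}. Now apply Jensen's inequality and sum over the $\ell$
residue classes. For the variables
\begin{equation*}
  \Delta_i:=\omega_{i-\ell+1}+\cdots+\omega_i-\rho(\gamma_{i-\ell}^{-1}\gamma_i),\qquad i=\ell,\ldots,N,
\end{equation*}
this gives a constant $C_0$, independent of $\ell$, such that
\begin{equation}\label{eq:rigid}
  \limsup_{N\to\infty}\frac1N\sum_{i=\ell}^NE_Q|\Delta_i|\ \le\ C_0\log\ell .
\end{equation}

\smallbreak
\emph{Step 3: The contradiction.} Let $L:=2C_0/c_0$, and let $V_i$ be the point of $[-L\log\ell,L\log\ell]$ nearest to
$\Delta_i$. Put $\xi_j:=0$ for $j\notin\{1,\ldots,N\}$ and consider the truncated Hilbert transform
\begin{equation*}
  S_i:=\sum_{\sqrt\ell\le k<\ell}\frac{\xi_{i-k}-\xi_{i+k}}{k}.
\end{equation*}
In this range of $k$ the weight $\omega_{i-k}$ occurs in $\Delta_i$, while $\omega_{i+k}$ does not.
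By~\eqref{eq:ibp},
\begin{equation*}
  E_Q[S_iV_i]=\sum_{\sqrt\ell\le k<\ell}\frac1k\,E_Q\bigl[\chi_{i-k};\ |\Delta_i|<L\log\ell\bigr].
\end{equation*}
From~\eqref{eq:room}, \eqref{eq:rigid} and Markov's inequality it follows that
\begin{equation}\label{eq:lower}
  \liminf_{N\to\infty}\frac1N\sum_{i=\ell}^NE_Q[S_iV_i]\ \ge\ \frac{c_0}{2}\sum_{\sqrt\ell\le k<\ell}\frac1k ,
\end{equation}
and the right hand side is asymptotic to $(c_0/4)\log\ell$.

On the other hand, the measures
\begin{equation*}
  \sigma_N(d\alpha):=\frac{1}{2\pi N}\,E_Q\Bigl|\sum_{j=1}^N\xi_je^{\mathrm{i}j\alpha}\Bigr|^2d\alpha
\end{equation*}
on the circle have mass at most $(2+\theta)^2$ and do not depend on $\ell$. Passing to a subsequence, we may assume
that they converge weakly to a finite measure $\sigma$. Let
$w_\ell(\alpha):=2\sum_{\sqrt\ell\le k<\ell}\sin(k\alpha)/k$. By Parseval's identity,
$N^{-1}\sum_{i\in\bZ}E_QS_i^2=\int w_\ell^2\,d\sigma_N$. The Cauchy--Schwarz inequality therefore bounds the left hand
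side of~\eqref{eq:lower} by
\begin{equation*}
  L\log\ell\;\Bigl(\int w_\ell^2\,d\sigma\Bigr)^{1/2}.
\end{equation*}
The series $\sum_k\sin(k\alpha)/k$ converges for every $\alpha$, and its partial sums are uniformly bounded. Hence
$\int w_\ell^2\,d\sigma\to0$ as $\ell\to\infty$, by dominated convergence. This contradicts~\eqref{eq:lower}.
\end{proof}

The ingredients of this proof have well-known relatives. Identity~\eqref{eq:ibp} is the basis of the Cram\'er--Rao
inequality, and perturbing the weights is a standard way to bound fluctuations from below; see~\cite{Chatterjee}. The
end of Step~3 is the $L^2$-convergence of the ergodic Hilbert transform~\cite{Cotlar}. The strategy of deriving
tree-like behaviour from an $\ell^2$ operator bound comes from percolation theory~\cite{Hutch}.

Theorem~\ref{thm:gap} shows that the cluster consists mostly of vertices that have been reached exceptionally early.
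For instance, $E\#(A_t\cap K)\le(\#K)^{1/2}\|p_t\|_2$, so no deterministic set $K$ of size $e^{(\lambda+\eta/2)t}$
captures a positive fraction of the expected volume.

\subsection{Growth and coalescence}\label{subsec:growth}
Two geodesics with a common starting point $x$ agree up to some vertex $w$ and are disjoint afterwards. We say that
they \emph{separate at time} $T(x,w)$. The competition between distant parts of a seed is measured by
\begin{equation*}
  \Theta_R(Z,t):=\sum_{x\in G}\ \sum_{z,z'\in Z,\ d(z,z')>R}P\bigl(T(x,z)\le t,\ T(x,z')\le t\bigr).
\end{equation*}
The following estimates use tree graph bounds in the style of~\cite{AN}.

\begin{lemma}\label{lem:growth}
\emph{(a)} For all seeds $Z$ and all $t\ge0$, $\;ce^{\lambda t}\#Z\le E\#Z_t\le Ce^{\lambda t}\#Z$.

\smallbreak
\emph{(b)} There are numbers $\varepsilon_R\to0$ such that $\Theta_R(Z,t)\le\varepsilon_Re^{\lambda t}\#Z$ for all $Z$
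and $t$.

\smallbreak
\emph{(c)} For all $y\in G$ and $0\le u\le t$, the expected number of $x$ such that $x,xy\in A_t$ and the geodesics
from $1$ to these two points separate by time $t-u$ is at most $Ce^{\lambda t-\eta u}$.
\end{lemma}

\begin{proof}
Suppose that the geodesics from $x$ to $z$ and $z'$ have weight at most $t$ and separate at $w$. Let $k\ge1$ be the
integer with $t-k<T(x,w)\le t-k+1$. For given $w$ and $k$, the BK inequality bounds the probability of this event by
\begin{equation}\label{eq:treegraph}
  p_{t-k+1}(x,w)\,p_k(w,z)\,p_k(w,z').
\end{equation}
If $d(z,z')>R$, then one of $z,z'$ has distance more than $R/2$ from $w$. Summing gives
\begin{equation}\label{eq:theta}
  \Theta_R(Z,t)\ \le\ \#Z\sum_{1\le k\le t+1}m(t-k+1)\,b_R(k),
  \qquad b_R(k):=2\,\|p_k\|\,\|p_k1_{G\setminus\Lambda_{R/2}}\| .
\end{equation}
Here $b_R(k)\le Ce^{(\lambda-\eta)k}$ by Theorem~\ref{thm:gap}, and $b_R(k)\to0$ as $R\to\infty$ for each $k$.

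Let $\lambda':=\lambda-\eta/2$. Call $t$ a record if $e^{-\lambda's}m(s)\le e^{-\lambda't}m(t)$ for all $s\le t$.
By~\eqref{eq:theta} there is an $R$ such that $\Theta_R(Z,t)\le m(t)\#Z$ for all records $t$ and all $Z$. Every seed
$Z$ has a subset $Z'$ of size at least $\#Z/\#\Lambda_R$ whose points are more than $R$ apart. Bonferroni's inequality
now gives
\begin{equation}\label{eq:bonf}
  E\#Z_t\ \ge\ m(t)\#Z'-\tfrac12\Theta_R(Z',t)\ \ge\ c\,m(t)\,\#Z .
\end{equation}
Iterating, we get $m(jt)\ge(cm(t))^j$ for all $j$. Hence $m(t)\le Ce^{\lambda t}$ at records. For arbitrary $t$, a
maximizer $s$ of $e^{-\lambda's}m(s)$ on $[0,t]$ is a record, so $m(t)\le e^{\lambda'(t-s)}m(s)\le Ce^{\lambda t}$.

This proves the upper bound in (a), and (b) follows from~\eqref{eq:theta}. In view of (b) and~\eqref{eq:fekete},
inequality~\eqref{eq:bonf} holds for all $t$ if $R$ is large enough, which completes (a). In (c) only terms with $k>u$
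occur in~\eqref{eq:treegraph}. By the Cauchy--Schwarz inequality their total is at most
$\sum_{u<k\le t+1}m(t-k+1)\|p_k\|_2^2\le Ce^{\lambda t-\eta u}$.
\end{proof}

\subsection{The cluster seen from a typical node}\label{subsec:typical}
Let $\Omega$ be the locally compact space obtained from $[-\infty,\infty]^G$ by removing the constant function
$\infty$. We regard $\beta\in\Omega$ as a list of arrival times and write $B_s:=\{x:\,\beta(x)\le s\}$. For a seed $Z$
and $t\ge0$ define a measure on $\Omega$ by
\begin{equation*}
  \nu_{Z,t}:=\frac{e^{-\lambda t}}{\#Z}\sum_{g\in G}\cL\bigl(T(gZ,\cdot)-t\bigr),
\end{equation*}
where $\cL$ denotes the distribution. This measure is invariant under left translations. Its restriction to
$\{1\in B_0\}$ describes the cluster at time $t$ as seen from one of its nodes. For $s\ge-t$,
\begin{equation*}
  \nu_{Z,t}(x\in B_s)=e^{-\lambda t}\,E\#Z_{t+s}/\#Z .
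\end{equation*}
By Lemma~\ref{lem:growth}(a) this is of order $e^{\lambda s}$, and its derivative in $s$ is at most $Ce^{\lambda s}$.
Hence every sequence of such measures with $t\to\infty$, and with arbitrary seeds, has a vaguely convergent
subsequence. We call the limits that arise in this way \emph{limit measures}. They are translation invariant and
satisfy
\begin{equation}\label{eq:mass}
  ce^{\lambda s}\le\nu(x\in B_s)\le Ce^{\lambda s},\qquad\nu\bigl(\beta(x)=s\bigr)=0\qquad\text{for all }s\in\bR .
\end{equation}

Let $\Pi_s$ be the kernel that keeps $\beta$ on $B_s$ and replaces it elsewhere by $s+T(B_s,\cdot)$, computed with
fresh weights. It is the zero kernel where $B_s=\emptyset$. We call a measure \emph{Markovian} if it is invariant
under $\Pi_s$ for all $s\in\bR$. In that case $B_s\ne\emptyset$ almost everywhere.

\begin{lemma}\label{lem:markov}
Every limit measure is Markovian.
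\end{lemma}

\begin{proof}
The measure $\nu_{Z,t}$ is invariant under $\Pi_s$ if $s\ge-t$. It is enough to pass to the limit for test functions
$\phi$ that depend continuously on $(\beta(y)\wedge r)_{y\in F}$ and vanish if all these values equal $r$, where $F$
is finite and $r>s$. For $\Lambda_R\supset F$, define $\Pi_s^R\phi$ by using $B_s\cap\Lambda_R$ in place of $B_s$.
This function is bounded, has compact support, and is continuous outside a set that is null by~\eqref{eq:mass}. So its
integrals converge. Further,
\begin{equation*}
  |\Pi_s\phi-\Pi_s^R\phi|\ \le\ 2\|\phi\|_\infty\sum_{z\in B_s\setminus\Lambda_R}\ \sum_{y\in F}p_{r-s}(z,y).
\end{equation*}
The integral of the right hand side tends to $0$ as $R\to\infty$, uniformly over the measures $\nu_{Z,t}$ and their
limits.
\end{proof}

To compare different limit measures we show that whatever a single node can do, a set containing it can do with
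comparable probability. Fix $R,K>0$ and a finite set $F\ni1$. For $B\subset G$ and $z\in B$, let $\cG(B,z)$ be the
event that
\begin{itemize}
\item[(G1)] $d(z,F)>R$,
\item[(G2)] $T(z',y)>T(z,y)$ for all $y\in F$ and all $z'\in B$ with $d(z,z')>R$,
\item[(G3)] $T(z,y)-T(B,y)$ has the same value for all $y\in F$, and this value is at most $K$.
\end{itemize}
The first two conditions can only hold if $B\cap F=\emptyset$.

\begin{lemma}\label{lem:imitate}
There is a $c_{R,K}>0$, not depending on $B$ or $F$, such that for all Borel sets $U\subset\bR^F$,
\begin{equation*}
  P\bigl(T(B,\cdot)\in U\bigr)\ \ge\ c_{R,K}\sum_{z\in B}P\bigl(T(z,\cdot)\in U,\ \cG(B,z)\bigr).
\end{equation*}
\end{lemma}

\begin{proof}
Fix $z$, and let $\partial$ be the set of edges from $B\cap z\Lambda_R$ to $G\setminus B$. On $\cG(B,z)$, the geodesic
from $z$ to $1$ leaves $B$ for the last time through $\partial$, by (G2). So we may assume that
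$\partial\ne\emptyset$. Write the weights as $\omega^0+s1_\partial$, where $s$ is the least weight in $\partial$. Then
$s$ is exponential with rate $\#\partial\le D\#\Lambda_R$ and is independent of $\omega^0$.

Fix $\omega^0$, and denote passage times for the parameter $s$ by $T_s$. Let $T^\partial(y)$ be the least
$\omega^0$-weight of a path to $y$ that starts with an edge of $\partial$ and does not return to $B$. Let $I$ be the
set of $s$ for which $\cG(B,z)$ holds and $T_s(z,\cdot)\in U$. For $s\in I$ we have $T_s(B,y)=s+T^\partial(y)$ on $F$
by (G2). So by (G3) there is a $\varphi(s)\in[s,s+K]$ with
\begin{equation*}
  T_s(z,y)=\varphi(s)+T^\partial(y)\quad\text{for all }y\in F .
\end{equation*}
Paths that start in $B\setminus z\Lambda_R$ and do not return to $B$ are unaffected by the parameter. Using (G2)
again, we see that $T_{\varphi(s)}(B,\cdot)=T_s(z,\cdot)$ on $F$. Thus, at the parameter $\varphi(s)$, the following
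event $U_z$ occurs: $T(B,\cdot)\in U$, and the geodesic from $B$ to $1$ starts in $z\Lambda_R$.

If $s<s'$ are in $I$, then $\varphi(s')-\varphi(s)\ge s'-s$, because the geodesic from $z$ to $1$ for the parameter
$s'$ uses an edge of $\partial$. So $\varphi$ is injective and does not decrease Lebesgue measure. It lowers the
density of $s$ by a factor of at most $e^{K\#\partial}$. Integrating over $\omega^0$ gives
\begin{equation*}
  P(U_z)\ \ge\ e^{-KD\#\Lambda_R}\,P\bigl(T(z,\cdot)\in U,\ \cG(B,z)\bigr).
\end{equation*}
Finally, at most $\#\Lambda_R$ of the events $U_z$ occur simultaneously.
\end{proof}

\begin{theorem}\label{thm:unique}
All limit measures are multiples of a single measure $\nu$, which we normalize by $\nu(1\in B_0)=1$. The image of
$\nu$ under $\beta\mapsto\beta-s$ is $e^{\lambda s}\nu$.
\end{theorem}

\begin{proof}
Let $\nu^1,\nu^2$ be limit measures, $\nu^0:=\nu^1+\nu^2$, and $\phi:=d\nu^1/d\nu^0$. Let $\cF_s$ be the
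$\sigma$-field generated by $B_s$ and the values of $\beta$ on $B_s$. Both $\nu^0$ and $\nu^1$ are $\sigma$-finite on
$\cF_s$, and both have $\Pi_s$ as their conditional distribution given $\cF_s$. So, up to null sets, $\phi$ is
$\cF_s$-measurable for every $s$. It is also translation invariant. If $\phi$ is not constant, then restricting
$\nu^0$ to a suitable set $\{\phi>r\}$ and to its complement gives two mutually singular measures that are non-zero,
invariant and Markovian.

Fix a limit measure $\nu^*=\lim_n\nu_{\{1\},u_n}$. We rule out such a splitting by showing that, on $\{1\in B_0\}$,
the measure $\nu^*$ is absolutely continuous with respect to \emph{every} non-zero invariant Markovian
$\nu'\le\nu^0$.

For $u>0$, define a measure $\cM_u$ on triples $(B,z,\omega)$ as follows. Take $B=B_{-u}$ under $\nu^0$, counting
measure for $z\in B$, and independent weights $\omega$; then restrict to $\{T(z,1)\le u\}$. By~\eqref{eq:mass}, the
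marginal of $(z,\omega)$ is at most $Ce^{-\lambda u}$ times the product of counting measure and $P$. We need three
properties of $\cM_u$.

First, for each $y\in G$ the variables $T(1,y)$ and $T(z,zy)$ are tight under the family $(\cM_u)$, by the Harris
inequality and Lemma~\ref{lem:growth}(a). So is $u-T(z,1)$, by the same lemma.

Secondly, for all $R$ and $L\ge0$,
\begin{equation}\label{eq:far}
  \cM_u\bigl(T(z',1)\le u+L\text{ for some $z'\in B$ with }d(z,z')>R\bigr)\ \le\ C\varepsilon_Re^{\lambda L}.
\end{equation}
Indeed, with $\nu_{Z,t}$ in place of $\nu^0$, the union bound over $z'$ equals
$e^{-\lambda t}E\Theta_R(Z_{t-u},u+L)/\#Z$. Now apply Lemma~\ref{lem:growth}(a),(b) and Fatou's lemma.

Thirdly, for fixed $y,g\in G$ and $z':=zg$, the identity
\begin{equation}\label{eq:four}
  T(z',y)-T(z,y)=T(z',1)-T(z,1)
\end{equation}
fails only on a set whose $\cM_u$-measure tends to $0$ as $u\to\infty$. To see this we may assume, by tightness, that
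all four passage times are within a fixed constant of $u$. Apply Lemma~\ref{lem:growth}(c) with the lag $u/4$, after
translating the common endpoint to $1$. Outside a set of measure $O(e^{-\eta u/4})$, any two of the four geodesics
that share an endpoint then agree for time at least $3u/4$ from that endpoint. Hence all four contain the edge on
which the geodesic from $z$ to $1$ reaches half of its weight. They pass through a common vertex, which
implies~\eqref{eq:four}.

Let $\varepsilon>0$. We make four choices, each time discarding a set of measure at most $\varepsilon/4$.
\begin{itemize}
\item Choose $R$ such that $T(z',1)>u$ for all $z'\in B\setminus z\Lambda_R$.
\item Choose $K$ such that $T(z,z')\le K$ for all $z'\in z\Lambda_R$.
\item Given a finite set $F\ni1$, choose $L$ such that $T(1,y)\le L/2$ for all $y\in F$.
\item Choose $R'\ge R$ such that $T(z',1)>u+L$ for all $z'\in B\setminus z\Lambda_{R'}$.
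\end{itemize}
Note that $R$ and $K$ do not depend on $F$. Outside a further set of measure $o(1)$, condition (G1) holds
and~\eqref{eq:four} holds for all $z'\in z\Lambda_{R'}$ and $y\in F$. Then (G2) follows from~\eqref{eq:four} if
$d(z,z')\le R'$, and from the triangle inequality otherwise. So $T(B,y)$ is a minimum over $B\cap z\Lambda_R$,
and~\eqref{eq:four} gives (G3). Therefore
\begin{equation}\label{eq:good}
  \limsup_{u\to\infty}\cM_u\bigl(\cG(B,z)\text{ fails}\bigr)\le\varepsilon\quad\text{for every }F.
\end{equation}

Now let $\nu'$ be as above, and choose $r>0$ with $\nu'(1\in B_r)>0$. As $\nu'$ is invariant and Markovian,
$\nu'(1\in B_r)\le m(u+r)\,\nu'(1\in B_{-u})$. Hence $\nu'(1\in B_{-u})\ge c'e^{-\lambda u}$ for some $c'>0$ and all
$u>0$. Let $U\subset\{1\in B_0\}$ be a finite Boolean combination of events $\{y\in B_s\}$. Invariance under
$\Pi_{-u}$, Lemma~\ref{lem:imitate} and $\nu'\le\nu^0$ give
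\begin{equation*}
  \nu'(U)\ \ge\ c_{R,K}\Bigl(c'\,\nu_{\{1\},u}(U)-\cM_u\bigl(\cG(B,z)\text{ fails}\bigr)\Bigr).
\end{equation*}
Letting $u=u_n\to\infty$ and using~\eqref{eq:good}, we obtain $\nu'(U)\ge c_{R,K}(c'\nu^*(U)-\varepsilon)$. The
constants do not depend on $U$, so the monotone class theorem extends this to all Borel subsets of $\{1\in B_0\}$. As
$\varepsilon$ was arbitrary, $\nu'(U)=0$ implies $\nu^*(U)=0$. This proves the first assertion.

The shift $\beta\mapsto\beta-s$ sends $\nu_{Z,t}$ to $e^{\lambda s}\nu_{Z,t+s}$. It therefore sends $\nu$ to a multiple
of $\nu$, and the factor is $\nu(1\in B_s)$. This factor is multiplicative in $s$, so by~\eqref{eq:mass} it equals
$e^{\lambda s}$.
\end{proof}

The distribution of $B_0$ under $\nu$ is an eigenmeasure in the sense of~\cite{Swart}. The passage from an
eigenmeasure to an eigenfunction, which we carry out next, is also taken from there.

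\subsection{Convergence of the volume}\label{subsec:volume}
A \emph{local functional} of a finite forest $\tau$ in $G$ is a function of the form
\begin{equation*}
  \Phi(\tau)=\sum_{x\in\tau}\psi(x^{-1}\tau),
\end{equation*}
where $\psi$ depends only on the nodes and the oriented edges inside some ball $\Lambda_r$. The number of nodes
corresponds to $\psi=1$. From now on, constants may depend on $\psi$.

\begin{lemma}\label{lem:means}
There is a function $H$ on seeds with $c\#Z\le H(Z)\le C\#Z$ and $0\le H(Z\cup\{x\})-H(Z)\le C$ that satisfies
$EH(Z_u)=e^{\lambda u}H(Z)$. For every local functional there is a constant $\langle\psi\rangle$, with
$\langle1\rangle=1$, such that
\begin{equation}\label{eq:uniform}
  \lim_{u\to\infty}\ \sup_Z\ \frac{1}{\#Z}\,\Bigl|e^{-\lambda u}E\Phi(\tau^Z_u)-\langle\psi\rangle H(Z)\Bigr|=0 .
\end{equation}
\end{lemma}

\begin{proof}
Given the arrival times, the nodes outside the seed choose their parents independently and uniformly among their
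earlier neighbours. Treating separately the nodes within distance $r$ of the seed, we get
\begin{equation*}
  \frac{e^{-\lambda u}}{\#Z}\,E\Phi(\tau^Z_u)=\int_{\{1\in B_0\}}\Psi\,d\nu_{Z,u}+O(e^{-\lambda u}),
\end{equation*}
where $\Psi$ depends only on $B_0\cap\Lambda_{r+1}$ and on the order of the values of $\beta$ on this set. Under $\nu$
there are no ties in $B_0$, by~\eqref{eq:mass} and the Markov property at times $s\to-\infty$. So $\Psi$ is continuous
$\nu$-almost everywhere. Put $\langle\psi\rangle:=\int_{\{1\in B_0\}}\Psi\,d\nu$. Applying Theorem~\ref{thm:unique}
along convergent subsequences gives
\begin{equation}\label{eq:ratio}
  \lim_{u\to\infty}\ \sup_Z\ \frac{e^{-\lambda u}}{\#Z}\,\Bigl|E\Phi(\tau^Z_u)-\langle\psi\rangle E\#Z_u\Bigr|=0 .
\end{equation}

Let $h(Z):=\nu(B_0\cap Z\ne\emptyset)$. Adding a point increases $h$ by at most $h(\{1\})=1$. By the symmetry of $T$,
Lemma~\ref{lem:markov} and Theorem~\ref{thm:unique},
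\begin{equation}\label{eq:eigen}
  Eh(Z_u)=\int P\bigl(T(B_0,z)\le u\text{ for some }z\in Z\bigr)\,d\nu
      =\nu(B_u\cap Z\ne\emptyset)=e^{\lambda u}h(Z).
\end{equation}
We approximate $h$ by the local functionals
\begin{equation*}
  h_R(Z):=\sum_{z\in Z}\ \int_{\{z\in B_0\}}\frac{d\nu}{\#(B_0\cap Z\cap z\Lambda_R)} .
\end{equation*}
The same formula with $R=\infty$ gives $h(Z)$. Hence, by Lemma~\ref{lem:growth}(b),
\begin{equation}\label{eq:farpairs}
  0\ \le\ h_R(Z)-h(Z)\ \le\sum_{z,z'\in Z,\ d(z,z')>R}\nu(z,z'\in B_0)\ \le\ C\varepsilon_R\#Z .
\end{equation}
The constants $\langle\psi\rangle$ that belong to $h_R$ decrease to some $\kappa\ge0$ as $R\to\infty$.
Combining~\eqref{eq:ratio}, \eqref{eq:eigen} and~\eqref{eq:farpairs} yields
\begin{equation*}
  \lim_{u\to\infty}\ \sup_Z\ \frac1{\#Z}\,\bigl|\kappa e^{-\lambda u}E\#Z_u-h(Z)\bigr|=0 .
\end{equation*}
The case $Z=\{1\}$ shows that $\kappa>0$. Put $H:=h/\kappa$. The remaining assertions follow from~\eqref{eq:ratio} and
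Lemma~\ref{lem:growth}(a).
\end{proof}

\begin{theorem}\label{thm:volume}
For every seed $Z$ there is a random variable $W^Z$ with $0<W^Z<\infty$ almost surely and $EW^Z=H(Z)$ such that, for
every local functional,
\begin{equation*}
  e^{-\lambda t}\,\#Z_t\to W^Z\qquad\text{and}\qquad e^{-\lambda t}\,\Phi(\tau^Z_t)\to\langle\psi\rangle\,W^Z
\end{equation*}
as $t\to\infty$, almost surely and in $L^2$.
\end{theorem}

\begin{proof}
The process $M_t:=e^{-\lambda t}H(Z_t)$ is a positive martingale. It jumps at rate at most $D\#Z_t$, by at most
$Ce^{-\lambda t}$, so its expected quadratic variation is at most $C\#Z$. Hence it converges almost surely and in
$L^2$ to a limit $W^Z$. By Doob's inequality, $\sup_te^{-\lambda t}\#Z_t$ is in $L^2$. Chebyshev's inequality gives
$P(W^Z=0)\le C/\#Z$. Applying this to the seed $Z_t$ and letting $t\to\infty$ shows that $P(W^Z=0)=0$.

Next we bound the variance of $\Phi(\tau_u^Z)$. Attaching a node $x$ to a forest changes the later forest only at
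nodes in the cluster grown from $x$. So the jumps of the martingale $E[\Phi(\tau^Z_u)\mid\tau^Z_s]$, $s\le u$, are at
most $Cm(u)$, and their expected number is at most $m(u)\#Z$. The variance is therefore at most $Cm(u)^3\#Z$.

Fix $\delta>0$ and $u\in\delta\bN$. Given the past up to time $t$, the variable $\Phi(\tau^Z_{t+u})$ differs by at most
$C\#Z_t$ from the value of $\Phi$ on a forest grown for time $u$ from the seed $Z_t$. By the variance bound and the
Borel--Cantelli lemma, this value deviates from its conditional mean by $o(e^{\lambda t})$, almost surely along
$t\in\delta\bN$. Now~\eqref{eq:uniform} gives
\begin{equation*}
  \limsup_{t\to\infty,\ t\in\delta\bN}\bigl|e^{-\lambda(t+u)}\Phi(\tau^Z_{t+u})-\langle\psi\rangle M_t\bigr|
  \ \le\ \varepsilon(u)\,\sup_te^{-\lambda t}\#Z_t,
\end{equation*}
where $\varepsilon(u)\to0$ as $u\to\infty$. This proves almost sure convergence along $\delta\bN$. For $s<t$ we have
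$|\Phi(\tau_t^Z)-\Phi(\tau^Z_s)|\le C(\#Z_t-\#Z_s)$, so letting $\delta\to0$ removes the restriction on $t$.
Convergence in $L^2$ follows by domination.
\end{proof}

We write $W:=W^{\{1\}}$. This variable has a density, because the first holding time $t_1$ enters it as an independent
factor $e^{-\lambda t_1}$. So the randomness of the first few steps persists in the size of the cluster.

\subsection{Convergence of the trees}\label{subsec:trees}
Let $X_n(v)$ be the set of descendants of $v$ in $X_n$, including $v$; it is empty if $v\notin X_n$. For $v\ne1$, let
$\omega_v$ be the weight of the edge that joins $v$ to its parent.

\begin{theorem}\label{thm:tree}
With probability~$1$, the limit $X_\infty(v):=\lim_{n\to\infty}\#X_n(v)/n$ exists for all $v\in G$, and
\begin{equation}\label{eq:dominated}
  \sum_{v\ne1}(1+\omega_v)\,\sup_{n\in\bN}\Bigl(\frac{\#X_n(v)}{n}\Bigr)^2<\infty .
\end{equation}
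The numbers $X_\infty(v)$ define a probability measure without atoms on the infinite rays of the tree
$\bigcup_nX_n$.
\end{theorem}

\begin{proof}
Let $N_t(v)$ be the number of descendants of $v$ at time $t$. Fix $s_0<s$ and work on the event $\{v\in A_{s_0}\}$.
Split $Z:=A_s$ into the set $Z'$ of descendants of $v$ and the remainder $Z''$. Let all three sets grow from time $s$
on, with the residual weights, and with fresh weights on the edges inside $Z$. Then
\begin{equation*}
  \#Z_u-\#Z''_u\ \le\ N_{s+u}(v)\ \le\ \#Z'_u\quad\text{for all }u\ge0.
\end{equation*}
By Theorem~\ref{thm:volume}, the difference between the upper and the lower limit of $e^{-\lambda t}N_t(v)$ has
conditional mean at most
\begin{equation*}
  e^{-\lambda s}\bigl(H(Z')+H(Z'')-H(Z)\bigr)=\kappa^{-1}e^{-\lambda s}\,\nu(B_0\text{ meets both $Z'$ and }Z'').
\end{equation*}
By~\eqref{eq:farpairs}, the last factor is at most $C\varepsilon_R\#Z$ plus the number of pairs in $Z'\times Z''$ at
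distance at most $R$. The geodesics from $1$ to the two points of such a pair separate by time $s_0$. So
Lemma~\ref{lem:growth} bounds the mean of the difference, on $\{v\in A_{s_0}\}$, by
$C\varepsilon_R+C\#\Lambda_R\,e^{-\eta(s-s_0)}$. Let $s$, $R$ and $s_0$ tend to infinity, in this order. It follows that
$e^{-\lambda t}N_t(v)$ converges almost surely. Since $W>0$, so does $N_t(v)/\#A_t$.

By the strong Markov property, the descendants of $v$ are contained in a cluster that is started from $\{v\}$ at time
$T(1,v)$ and is independent of the past. Hence
\begin{equation*}
  E\sum_{v\ne1}(1+\omega_v)\sup_t\bigl(e^{-\lambda t}N_t(v)\bigr)^2
   \ \le\ C\sum_{v\in G}E\bigl[(1+T(1,v))\,e^{-2\lambda T(1,v)}\bigr]\ <\ \infty .
\end{equation*}
As $\inf_te^{-\lambda t}\#A_t>0$, this proves~\eqref{eq:dominated}.

Finally, $X_\infty(1)=1$. Since the degrees are bounded, $X_\infty(v)$ is the sum of the values at the children of
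$v$. So $X_\infty$ is a probability measure on rays. An atom would contradict $\sum_vX_\infty(v)^2<\infty$.
\end{proof}

If siblings are ordered by age, then $X_n$ becomes a Harris tree, and Theorem~\ref{thm:tree} states almost sure
convergence in the topology used in~\cite{EGW1,GM}.

\section{Tree functionals}\label{sec:func}
We now follow the programme of~\cite{GM} and read off the asymptotics of functionals from the limit objects. Local
functionals are governed by the deterministic measure $\nu$. The path length and the Wiener index retain the
randomness of $W$ and $X_\infty$.

\subsection{Degrees and other local functionals}\label{subsec:local}
Dividing the two limits in Theorem~\ref{thm:volume} eliminates both $W$ and the continuous time parameter.

\begin{corollary}\label{cor:local}
For every local functional, $\Phi(X_n)/n\to\langle\psi\rangle$ almost surely. In particular, the number of edges of
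the Cayley graph that leave the node set of $X_n$ is almost surely asymptotic to $\lambda n$.
\end{corollary}

\begin{proof}
Only the value of the last constant needs an argument. The expected number of edges leaving $A_t$ is $m'(t)$. So
$m'(t)/m(t)\to\langle\psi\rangle$ by~\eqref{eq:ratio}, and~\eqref{eq:fekete} forces $\langle\psi\rangle=\lambda$.
\end{proof}

The corollary covers the number of nodes of each degree, the Zagreb indices, the number of fringe subtrees of each
shape, and the number of holes of each shape in the cluster. It shows that the pattern counts bounded in~\cite{HMQW}
have limiting frequencies on all the groups considered here.

\subsection{Path length and the Wiener index}\label{subsec:Wiener}
Give each edge of $X_n$ its weight as its length. Let $\TPL_\omega(X_n)$ be the sum of the distances of the nodes from
the root. Let $\WI_\omega(X_n)$ be the sum of the distances, within the tree, over all unordered pairs of nodes. We
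omit the subscript if all edges have length~$1$.

\begin{theorem}\label{thm:WI}
As $n\to\infty$, almost surely,
\begin{align*}
  \frac1n\,\TPL_\omega(X_n)-\frac{\log n}{\lambda}\ &\to\ -\frac{1+\log W}{\lambda},\\
  \frac1{n^2}\,\WI_\omega(X_n)-\frac{\log n}{\lambda}\ &\to\ -\frac{1+\log W}{\lambda}
          -\sum_{v\ne1}\omega_vX_\infty(v)^2,\\
  \frac1{n^2}\,\WI(X_n)-\frac1n\,\TPL(X_n)\ &\to\ -\sum_{v\ne1}X_\infty(v)^2 .
\end{align*}
\end{theorem}

\begin{proof}
Let $t$ be the arrival time of the $n$th node. Then $\TPL_\omega(X_n)=nt-\int_0^t\#A_s\,ds$. By
Theorem~\ref{thm:volume}, the integral is asymptotic to $n/\lambda$, and $\lambda t-\log n\to-\log W$. This gives the
first limit. Counting the paths through each edge, we have
\begin{equation*}
  \WI_\omega(X_n)=\sum_{v\ne1}\omega_v\,\#X_n(v)\bigl(n-\#X_n(v)\bigr)
      =n\,\TPL_\omega(X_n)-\sum_{v\ne1}\omega_v\,\#X_n(v)^2,
\end{equation*}
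and likewise for unit lengths. The other two limits now follow from Theorem~\ref{thm:tree} by dominated convergence.
\end{proof}

\subsection{Remaining questions}\label{subsec:open}
Two parts of the theory for ordinary recursive trees have not been extended here. We do not identify the full tail
$\sigma$-field of the chain. Nor do we obtain the second order term of the unweighted path length itself; our approach
to this would need a rate of convergence in~\eqref{eq:uniform}.

Property~\eqref{eq:RD} was used only in Section~\ref{subsec:gap}. All later results hold on any Cayley graph of
exponential growth that satisfies the conclusion of Theorem~\ref{thm:gap}. The polynomial bound in~\eqref{eq:RD} is
what produces the factor $\log\ell$ in~\eqref{eq:rigid}, and Step~3 leaves no room for a larger one. Groups without
rapid decay, such as $\mathrm{SL}_3(\bZ)$, therefore require a further idea.

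\begin{thebibliography}{HMQW24}

\bibitem[AN84]{AN}
M.~Aizenman and C.~M. Newman, \emph{Tree graph inequalities and critical behavior in percolation models}, J. Statist.
Phys. \textbf{36} (1984).

\bibitem[ADH17]{ADH}
A.~Auffinger, M.~Damron, and J.~Hanson, \emph{50 years of first-passage percolation}, University Lecture Series,
vol.~68, Amer. Math. Soc., 2017.

\bibitem[BM22]{BM1}
R.~Basu and M.~Mj, \emph{First passage percolation on hyperbolic groups}, Adv. Math. \textbf{408} (2022).

\bibitem[BM26]{BM2}
R.~Basu and M.~Mj, \emph{Random trees in hyperbolic FPP}, arXiv:2607.25567.

\bibitem[BMa14]{BMa}
I.~Benjamini and P.~Maillard, \emph{Point-to-point distance in first passage percolation on (tree)$\,\times\,\bZ$},
Geometric Aspects of Functional Analysis, Lecture Notes in Math., vol.~2116, Springer, 2014.

\bibitem[BT17]{BT}
I.~Benjamini and R.~Tessera, \emph{First passage percolation on a hyperbolic graph admits bi-infinite geodesics},
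Electron. Commun. Probab. \textbf{22} (2017).

\bibitem[BK85]{BK}
J.~van den Berg and H.~Kesten, \emph{Inequalities with applications to percolation and reliability}, J. Appl. Probab.
\textbf{22} (1985).

\bibitem[Cha19]{Chatterjee}
S.~Chatterjee, \emph{A general method for lower bounds on fluctuations of random variables}, Ann. Probab. \textbf{47}
(2019).

\bibitem[Cha17]{Chatterji}
I.~Chatterji, \emph{Introduction to the rapid decay property}, Around Langlands Correspondences, Contemp. Math.,
vol.~691, Amer. Math. Soc., 2017.

\bibitem[Cot55]{Cotlar}
M.~Cotlar, \emph{A unified theory of Hilbert transforms and ergodic theorems}, Rev. Mat. Cuyana \textbf{1} (1955).

\bibitem[Ede61]{Eden}
M.~Eden, \emph{A two-dimensional growth process}, Proc. 4th Berkeley Sympos. Math. Statist. Probab., vol.~IV, 1961.

\bibitem[EGW12]{EGW1}
S.~N. Evans, R.~Gr\"ubel, and A.~Wakolbinger, \emph{Trickle-down processes and their boundaries}, Electron. J. Probab.
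\textbf{17} (2012).

\bibitem[EGW17]{EGW2}
S.~N. Evans, R.~Gr\"ubel, and A.~Wakolbinger, \emph{Doob--Martin boundary of R\'emy's tree growth chain}, Ann. Probab.
\textbf{45} (2017).

\bibitem[GM14]{GM}
R.~Gr\"ubel and I.~Michailow, \emph{Random recursive trees: A boundary theory approach}, arXiv:1406.7614.

\bibitem[HMQW24]{HMQW}
D.~Hua, F.~Manin, T.~Queer, and T.~Wang, \emph{Local behavior of the Eden model on graphs and tessellations of
manifolds}, J. Appl. Comput. Topol. \textbf{8} (2024).

\bibitem[Hut19]{Hutch}
T.~Hutchcroft, \emph{Percolation on hyperbolic graphs}, Geom. Funct. Anal. \textbf{29} (2019).

\bibitem[Ner81]{Nerman}
O.~Nerman, \emph{On the convergence of supercritical general (C-M-J) branching processes}, Z. Wahrsch. Verw. Gebiete
\textbf{57} (1981).

\bibitem[Ric73]{Rich}
D.~Richardson, \emph{Random growth in a tessellation}, Proc. Cambridge Philos. Soc. \textbf{74} (1973).

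\bibitem[SS14]{SS}
A.~Sturm and J.~M. Swart, \emph{Subcritical contact processes seen from a typical infected site}, Electron. J. Probab.
\textbf{19} (2014).

\bibitem[Swa09]{Swart}
J.~M. Swart, \emph{The contact process seen from a typical infected site}, J. Theoret. Probab. \textbf{22} (2009).

\bibitem[Zha26]{Zhang}
S.~Zhang, \emph{Recursive paintboxes and the Martin boundary of the Hoffman rooted-tree graph}, arXiv:2609.30135.

\end{thebibliography}

\end{document}
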